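\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{A Touchard--Riordan formula for splitting subspaces of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Problem}

\newcommand\F{\mathbb{F}_q}
\newcommand\Z{\mathbb{Z}}
\newcommand\GL{\mathrm{GL}}
\newcommand\HH{\mathcal{H}}
\newcommand\NN{\mathcal{N}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\eps{\varepsilon}

\begin{document}

\begin{abstract}
For an arbitrary linear operator $T$ on $\F^{km}$, we express the number of
$m$-dimensional subspaces $W$ with $W\oplus TW\oplus\cdots\oplus T^{k-1}W=\F^{km}$
in terms of the numbers of $T$-invariant flags. Every nonzero coefficient is an
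explicit signed power of $q$. The case $k=3$ settles a conjecture of Prasad and
Ram, which holds once its leading power of $q$ is corrected. As applications we
extend the Touchard--Riordan formula to set partitions with blocks of size $k$,
and we count the monic matrix polynomials with a given determinant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k\ge2$, $m\ge1$ and $n=km$, and let $T$ be a linear operator on $V=\F^n$. A
\emph{splitting subspace of degree $k$} for $T$ is an $m$-dimensional subspace
$W$ such that
\[
V=W\oplus TW\oplus\cdots\oplus T^{k-1}W.
\]
We write $\sigma_k(T)$ for the number of these subspaces. In his work on
pseudorandom numbers, Niederreiter \cite{Niederreiter} asked for $\sigma_k(T)$
when $T$ is multiplication by a generator of $\mathbb{F}_{q^n}$. Chen and Tseng
\cite{ChenTseng} answered this by proving that
\begin{equation}\label{eq:CT}
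\sigma_k(T)=\frac{q^{km}-1}{q^m-1}\,q^{(k-1)m(m-1)}
\end{equation}
whenever the characteristic polynomial of $T$ is irreducible. The problem for an
arbitrary operator was posed by Ghorpade and Ram \cite{GhorpadeRam}.

For a sequence $j=(j_1,\dots,j_r)$ of nonnegative integers with sum $|j|=n$, let
$Y_j(T)$ be the number of chains
\[
0=U_0\subseteq U_1\subseteq\cdots\subseteq U_r=V,\qquad
TU_i\subseteq U_i,\quad \dim U_i/U_{i-1}=j_i.
\]
By a result of Bender, Coley, Robbins and Rumsey \cite{BCRR}, $\sigma_k(T)$ is a
linear combination of the $Y_j(T)$ with coefficients independent of $T$. For
$k=2$ the coefficients were found by Prasad and Ram \cite{PR1}:
\begin{equation}\label{eq:PR2}
\sigma_2(T)=q^{\binom m2}\sum_{i=0}^{2m}(-1)^i q^{\binom{m-i+1}{2}}\,Y_{(2m-i,i)}(T).
\end{equation}
When $T$ has $n$ distinct eigenvalues in $\F$, this becomes the formula of
Touchard \cite{Touchard} and Riordan \cite{Riordan},
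\begin{equation}\label{eq:TR}
(q-1)^m\sum_{\pi}q^{\operatorname{cr}(\pi)}
=\sum_{i=0}^{2m}(-1)^i q^{\binom{m-i+1}{2}}\binom{2m}{i},
\end{equation}
where $\pi$ runs over the perfect matchings of $\{1,\dots,2m\}$ and
$\operatorname{cr}(\pi)$ is the number of crossings.

Prasad and Ram also conjectured a formula for $k=3$. Let $\omega$ be a primitive
cube root of unity, and put
\[
S(T)=\sum_{j_1+j_2+j_3=3m}\omega^{j_2+2j_3}\,
q^{\frac13\left(\binom{j_1}2+\binom{j_2}2+\binom{j_3}2-g(j)\right)}\,Y_j(T),
\]
where $g(j)=2j_2+j_3$ if $j_2+2j_3\equiv2\pmod 3$, and $g(j)=j_2+2j_3$ otherwise.
Their conjecture, as recorded by Bhatnagar and Prasad \cite[Conjecture~5]{BP}, is
\begin{equation}\label{eq:conj}
\sigma_3(T)=q^{m^2-m}S(T).
\end{equation}
It is proved in \cite{BP} for scalar $T$. The general case, and the extension of
\eqref{eq:TR} that it would imply, are left open there.

We determine the coefficients for every $k$. For $j\in\Z^k$ with $|j|=n$, let
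$\eps(j)$ be the sign of the map $i\mapsto i-j_i$ if this map is a permutation of
$\Z/k\Z$, and let $\eps(j)=0$ otherwise. Put
\[
a(j)=\frac1{2k}\sum_{i=1}^k\left((m+i-j_i)^2-i^2\right).
\]
This is an integer if $\eps(j)\ne0$. Indeed, then $m+i-j_i=w(i)+ky_i$ for some
$w\in S_k$ and integers $y_i$ with sum zero, and
$a(j)=\sum_i w(i)y_i+\frac k2\sum_i y_i^2$.

\begin{thm}\label{thm:main}
For every linear operator $T$ on $\F^{km}$,
\[
\sigma_k(T)=q^{(k-1)\binom m2}\sum_{j_1+\cdots+j_k=km}\eps(j)\,q^{a(j)}\,Y_j(T).
\]
\end{thm}

For $k=2$ this is \eqref{eq:PR2}. If the characteristic polynomial of $T$ is
irreducible, only the $k$ sequences $j$ with a single nonzero entry contribute.
The one with $j_i=n$ contributes $q^{(k-1)m^2-(i-1)m}$, and we recover
\eqref{eq:CT}. For $k=3$ we obtain the following.

\begin{cor}\label{cor:PR}
For every linear operator $T$ on $\F^{3m}$,
\[
\sigma_3(T)=q^{\binom{m+1}2}S(T).
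\]
\end{cor}

Thus the sum predicted by Prasad and Ram is correct, but the power of $q$ in
front of it in \eqref{eq:conj} has to be changed. For example, if $m=1$ and the
characteristic polynomial is irreducible, then $\sigma_3(T)=q^2+q+1$ and
$S(T)=q+1+q^{-1}$. The scalar case does not detect this power, since both sides
vanish there.

Now let $\pi$ be a set partition of $\{1,\dots,km\}$ into $m$ blocks of size $k$.
Following \cite{PR2}, an \emph{interlacing} of $\pi$ consists of two blocks
$\{b_1<\cdots<b_k\}$ and $\{c_1<\cdots<c_k\}$ and an index $i<k$ such that
$b_i<c_i<b_{i+1}<c_{i+1}$. Let $I_{m,k}(q)$ be the generating polynomial of these
set partitions by number of interlacings. For $k=2$ interlacings are crossings.
We write $f^\lambda$ for the number of standard Young tableaux of shape $\lambda$,
and regard a partition with at most $k$ parts as an element of $\Z^k$.

\begin{cor}\label{cor:TR}
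As polynomials in $q$,
\[
(q-1)^{(k-1)m}I_{m,k}(q)
=\sum_{j_1+\cdots+j_k=km}\eps(j)\,q^{a(j)}\binom{km}{j_1,\dots,j_k}
=\sum_{\substack{\lambda\vdash km\\ \ell(\lambda)\le k}}
\eps(\lambda)\,q^{a(\lambda)}f^\lambda.
\]
\end{cor}

Our last result concerns matrix polynomials. For a monic $f\in\F[x]$ with
factorization $f=\prod_P P^{e_P}$ into monic irreducibles, put
\[
\eta(f)=\prod_P\prod_{i=1}^{e_P}\frac{1}{1-q^{-i\deg P}}.
\]

\begin{cor}\label{cor:det}
Let $f\in\F[x]$ be monic of degree $km$. The number of tuples
$(C_0,\dots,C_{k-1})$ of $m\times m$ matrices over $\F$ with
$\det(x^kI+x^{k-1}C_{k-1}+\cdots+C_0)=f$ is
\[
|\GL_m(\F)|\;q^{(k-1)\binom m2-km}\sum_{f=f_1\cdots f_k}
\eps(j)\,q^{a(j)}\,\eta(f_1)\cdots\eta(f_k),
\]
where the sum is over ordered factorizations into monic polynomials and
$j=(\deg f_1,\dots,\deg f_k)$.
\end{cor}

The most general earlier result is that of Ram \cite{Ram}. It expresses the
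number of subspaces with any given dimension sequence, and in particular
$\sigma_k(T)$, as a Hall scalar product involving a dual $q$-Whittaker function.
Through Ram's theorem, Theorem~\ref{thm:main} is equivalent to an affine
Jacobi--Trudi formula for rectangular Hall--Littlewood functions due to Warnaar
\cite{Warnaar}; see Section~\ref{sec:remarks}. We have not seen this connection
in the literature, and our proof uses neither result. We write $\sigma_k(T)$ as
the trace of a $k$th root of the full twist in a Hecke algebra, which explains
both the root of unity and the division by $3$ in $S(T)$. The way of evaluating
such traces is not new: it was used by Jones \cite{Jones} and by Rosso and Jones
\cite{RossoJones} for torus knots, and by Brou\'e and Michel \cite{BroueMichel}
for Deligne--Lusztig varieties.

Section~\ref{sec:flags} interprets $\sigma_k(T)$ in terms of flags and recalls
the facts on Hecke algebras that we need. Theorem~\ref{thm:main} is proved in
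Section~\ref{sec:proof}. Corollary~\ref{cor:PR} is deduced in
Section~\ref{sec:PR}, and Corollaries~\ref{cor:TR} and \ref{cor:det} in
Section~\ref{sec:applications}. Section~\ref{sec:remarks} contains further
remarks and two problems.

\section{Interpretation of $\sigma_k(T)$ using flags}
\label{sec:flags}

\subsection{Flags and the Hecke algebra}

Let $G=\GL_n(\F)$. We write $\ell(w)$ for the number of inversions of a
permutation $w$, and $w_0$ for the longest element of $S_n$.

\begin{defn}
A \emph{complete flag} is a chain $F=(F_0\subset F_1\subset\cdots\subset F_n)$ of
subspaces of $V$ with $\dim F_r=r$. The \emph{relative position} of a pair
$(F,F')$ of complete flags is the unique $w\in S_n$ for which $V$ has a basis
$e_1,\dots,e_n$ with $F_r=\langle e_1,\dots,e_r\rangle$ and
$F'_r=\langle e_{w(1)},\dots,e_{w(r)}\rangle$ for all $r$.
\end{defn}

The \emph{Hecke algebra} $\HH$ is the $\Z[v,v^{-1}]$-algebra with basis
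$\{h_w:w\in S_n\}$ in which $h_uh_w=h_{uw}$ if $\ell(uw)=\ell(u)+\ell(w)$, and
$(h_s-v)(h_s+1)=0$ for each adjacent transposition $s$. For an integer sequence
$j$ let
\[
c(j)=\sum_i\left(\binom{j_i}2-(i-1)j_i\right).
\]
For a partition, this is the sum of the contents of its cells. Substituting
$j_i=m+d_i$ with $\sum_i d_i=0$, one finds that for $j\in\Z^k$ with $|j|=n$,
\begin{equation}\label{eq:ac}
a(j)=\frac{c(j)}k+\frac{m(k-m)}2,
\qquad
(k-1)\binom m2+a(j)=\frac{(k-2)m^2+m}{2}+\frac{c(j)}k .
\end{equation}

The next proposition collects classical facts. For (i) see \cite{DipperJames}
and \cite[Section~9.2]{GeckPfeiffer}; for (ii) see \cite{Steinberg} and
\cite[Section~8.4]{GeckPfeiffer}.

\begin{prop}\label{prop:facts}
\leavevmode
\begin{enumerate}
\item[(i)] For each $\lambda\vdash n$ there is a representation $\rho_\lambda$ of
$\HH$ by matrices over $\Z[v,v^{-1}]$ which at $v=1$ is the irreducible
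representation of $S_n$ indexed by $\lambda$. The element $h_{w_0}^2$ acts in it
as the scalar $v^{\binom n2+c(\lambda)}$.
\item[(ii)] There are distinct irreducible characters $\chi^\lambda$ of $G$,
indexed by $\lambda\vdash n$, such that for all $T\in G$ and $w\in S_n$,
\[
\#\{F:(F,TF)\text{ has relative position }w\}
=\sum_{\lambda\vdash n}\chi^\lambda(T)\,\tr\rho_\lambda(h_w)\big|_{v=q}.
\]
Moreover $Y_j(T)=\sum_\lambda K_{\lambda j}\,\chi^\lambda(T)$ for $T\in G$, where
the $K_{\lambda j}$ are the Kostka numbers.
\end{enumerate}
\end{prop}

\subsection{Splitting flags}

\begin{defn}
A complete flag $F$ is a \emph{splitting flag} for $T$ if
\[
F_{im}=F_m+TF_m+\cdots+T^{i-1}F_m\qquad(1\le i\le k).
\]
\end{defn}

By induction on $i$, this is equivalent to each of the conditions
\begin{align}
F_{im}&=F_m+TF_{(i-1)m}\qquad(2\le i\le k),\label{eq:cond1}\\
F_{im}&=F_{(i-1)m}+TF_{(i-1)m}\qquad(2\le i\le k).\label{eq:cond2}
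\end{align}

Divide $\{1,\dots,n\}$ into $k$ consecutive intervals of size $m$. Let
$J\cong S_m^k$ be the subgroup of $S_n$ preserving each interval, and put
\[
X=\sum_{u\in J}h_u,\qquad P(v)=\sum_{u\in J}v^{\ell(u)}.
\]
Then $h_uX=v^{\ell(u)}X$ for $u\in J$, so $X^2=P(v)X$.

If $F$ is a splitting flag, then $F_m$ is a splitting subspace. Conversely, a
splitting subspace determines $F_m\subset F_{2m}\subset\cdots\subset F_{km}$, and
this chain has $P(q)$ refinements to a complete flag. Hence, for every $T$,
\begin{equation}\label{eq:count}
\#\{\text{splitting flags for }T\}=P(q)\,\sigma_k(T).
\end{equation}

Let $\gamma\in S_n$ be the rotation $r\mapsto r+m\pmod n$. It permutes the
intervals and is increasing on each of them. So $\gamma J=J\gamma$ and
$\ell(\gamma u)=\ell(u\gamma)=\ell(\gamma)+\ell(u)$ for $u\in J$, which gives
\begin{equation}\label{eq:commute}
h_\gamma X=\sum_{w\in\gamma J}h_w=Xh_\gamma.
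\end{equation}

\begin{lem}\label{lem:trace}
If $T$ is invertible, then
\[
\sigma_k(T)=\frac1{P(q)}\sum_{\lambda\vdash n}\chi^\lambda(T)\,
\tr\rho_\lambda(h_\gamma X)\big|_{v=q}.
\]
\end{lem}
\begin{proof}
Suppose that $(F,TF)$ has relative position $w$, with corresponding basis
$e_1,\dots,e_n$. Then $F_m+TF_{(i-1)m}$ is spanned by $e_1,\dots,e_m$ and
$e_{w(1)},\dots,e_{w((i-1)m)}$. So \eqref{eq:cond1} holds if and only if $w$ maps
$\{1,\dots,(i-1)m\}$ onto $\{m+1,\dots,im\}$ for $2\le i\le k$, that is, if and
only if $w\in\gamma J$. Now apply \eqref{eq:count}, \eqref{eq:commute} and
Proposition~\ref{prop:facts}(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first evaluate the traces in Lemma~\ref{lem:trace}, which proves the theorem
for invertible $T$. We then remove the assumption of invertibility.

\subsection{Invertible operators}

\begin{lem}\label{lem:twist}
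In $\HH$ we have $h_\gamma^kX=v^{-km(m-1)}h_{w_0}^2X$.
\end{lem}
\begin{proof}
Let $\iota:S_k\to S_n$ be the embedding that permutes the $k$ intervals and
preserves the order inside each. Then $\ell(\iota(u))=m^2\ell(u)$. Put
$b_i=h_{\iota(s_i)}$, where $s_1,\dots,s_{k-1}$ are the adjacent transpositions
in $S_k$. For every reduced word $u=s_{i_1}\cdots s_{i_r}$ we have
$b_{i_1}\cdots b_{i_r}=h_{\iota(u)}$. In particular the invertible elements $b_i$
satisfy the braid relations.

In the braid group on $k$ strands, the $k$th power of the product of the
generators in their natural order is the square of the half twist
\cite[Section~1.3]{KasselTuraev}. Since $\gamma=\iota(s_1\cdots s_{k-1})$, we get
$h_\gamma^k=h_z^2$, where $z$ is the image under $\iota$ of the longest element
of $S_k$.

Let $w_J$ be the longest element of $J$, so that $\ell(w_J)=k\binom m2$. Then
$w_0=zw_J=w_Jz$ and $\ell(w_0)=\ell(z)+\ell(w_J)$. Therefore
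\[
h_{w_0}^2X=h_z^2h_{w_J}^2X=v^{km(m-1)}h_\gamma^kX.\qedhere
\]
\end{proof}

Let $\xi^\lambda$ be the irreducible character of $S_n$ indexed by $\lambda$. We
set $\eps(\lambda)=0$ if $\lambda$ has more than $k$ parts.

\begin{lem}\label{lem:average}
For $\lambda\vdash n$ we have
$\frac1{|J|}\sum_{u\in J}\xi^\lambda(\gamma u)=\eps(\lambda)$.
\end{lem}
\begin{proof}
Let $u=(u_1,\dots,u_k)\in S_m^k$. The permutation $\gamma u$ moves the intervals
cyclically, and $(\gamma u)^k$ acts on the first interval as $u_k\cdots u_1$. If
this product has cycle type $\mu$, then $\gamma u$ has cycle type
$k\mu=(k\mu_1,k\mu_2,\dots)$. The product is uniformly distributed on $S_m$, so
the average is $\sum_{\mu\vdash m}\xi^\lambda(k\mu)/z_\mu$, where $z_\mu$ is the
order of the centralizer of a permutation of type $\mu$.

Let $\zeta$ be a primitive $k$th root of unity. The power sum
$p_r(1,\zeta,\dots,\zeta^{k-1})$ equals $k$ if $k\mid r$ and $0$ otherwise, and
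$z_{k\mu}=k^{\ell(\mu)}z_\mu$. Hence Frobenius' formula
$s_\lambda=\sum_\nu\xi^\lambda(\nu)p_\nu/z_\nu$ shows that the average equals
$s_\lambda(1,\zeta,\dots,\zeta^{k-1})$. This is zero if $\lambda$ has more than
$k$ parts. Otherwise the bialternant formula gives
\[
s_\lambda(1,\zeta,\dots,\zeta^{k-1})
=\frac{\det\big(\zeta^{-r(i-\lambda_i)}\big)_{i,r=1}^k}
{\det\big(\zeta^{-ri}\big)_{i,r=1}^k}=\eps(\lambda).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:char}
If $T$ is invertible, then
\[
\sigma_k(T)=q^{(k-1)\binom m2}\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\le k}}
\eps(\lambda)\,q^{a(\lambda)}\,\chi^\lambda(T).
\]
\end{prop}
\begin{proof}
Fix $\lambda\vdash n$ and put
\[
\theta=\frac1k\left(\binom n2+c(\lambda)-km(m-1)\right)
=\frac{(k-2)m^2+m}{2}+\frac{c(\lambda)}k.
\]
For real $v>0$ consider the real matrices
\[
E_v=\frac{\rho_\lambda(X)}{P(v)},\qquad R_v=v^{-\theta}\rho_\lambda(h_\gamma)E_v.
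\]
The matrix $E_v$ is idempotent, and it commutes with $\rho_\lambda(h_\gamma)$ by
\eqref{eq:commute}. By Lemma~\ref{lem:twist} and Proposition~\ref{prop:facts}(i)
we get $R_v^k=E_v$. So every eigenvalue of $R_v$ is zero or a $k$th root of unity,
and $\tr R_v$ takes only finitely many values. Being continuous in $v>0$, it is
constant. Lemma~\ref{lem:average} says that $\tr R_1=\eps(\lambda)$. Taking $v=q$,
we obtain
\[
\frac1{P(q)}\tr\rho_\lambda(h_\gamma X)\big|_{v=q}=\eps(\lambda)\,q^{\theta}.
\]
The result follows from Lemma~\ref{lem:trace} and \eqref{eq:ac}.
\end{proof}

The next lemma converts the sum over partitions into a sum over sequences.

\begin{lem}\label{lem:unfold}
Suppose that
\[
\sum_{j_1+\cdots+j_k=n}y_j\,x_1^{j_1}\cdots x_k^{j_k}
=\sum_{\lambda}\beta_\lambda\,s_\lambda(x_1,\dots,x_k),
\]
where $\lambda$ runs over the partitions of $n$ with at most $k$ parts. Then
\[
\sum_j\eps(j)\,q^{a(j)}y_j=\sum_\lambda\eps(\lambda)\,q^{a(\lambda)}\beta_\lambda.
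\]
\end{lem}
\begin{proof}
Let $\delta=(k-1,\dots,1,0)$, and set $y_j=0$ if $j$ has a negative entry.
Multiply the hypothesis by the Vandermonde determinant and take the coefficient
of $x^{\lambda+\delta}$. Since $y_j$ is symmetric in the entries of $j$, we get
\[
\beta_\lambda=\sum_{w\in S_k}\sgn(w)\,y_{w(\lambda+\delta)-\delta}.
\]
As functions of $j+\delta$, the exponent $a(j)$ is symmetric and $\eps(j)$ is
alternating. If $j$ is nonnegative and $\eps(j)\ne0$, the entries of $j+\delta$
are distinct, so $j=w(\lambda+\delta)-\delta$ for exactly one pair $(w,\lambda)$.
Grouping the terms by $\lambda$ proves the lemma.
\end{proof}

By Proposition~\ref{prop:facts}(ii), Lemma~\ref{lem:unfold} applies with
$y_j=Y_j(T)$ and $\beta_\lambda=\chi^\lambda(T)$. Together with
Proposition~\ref{prop:char}, this proves Theorem~\ref{thm:main} for invertible
$T$.

\subsection{Singular operators}

Every element of $\F$ may be an eigenvalue of $T$, so we cannot always reach an
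invertible operator by adding a scalar. We use instead the Fourier transform on
matrices, in the manner of Springer \cite{Springer}. Fix a nontrivial additive
character $\psi$ of $\F$. For $\phi:M_n(\F)\to\mathbb{C}$ put
\[
\widehat\phi(N)=\sum_{T\in M_n(\F)}\phi(T)\,\psi(\tr TN).
\]
Let $\NN$ be the space of conjugation-invariant functions $\phi$ such that
$\widehat\phi$ vanishes outside the nilpotent matrices. The Fourier transform is
bijective and commutes with conjugation. Hence $\dim\NN$ is the number of
nilpotent conjugacy classes, which is the number of partitions of $n$.

\begin{lem}\label{lem:inN}
The function $\sigma_k$ and all the functions $Y_j$ belong to $\NN$.
\end{lem}
\begin{proof}
These functions are conjugation-invariant. For a complete flag $F$, let
$\mathfrak b_F$ be the space of operators preserving every $F_r$. Suppose that a
function $\phi_F$ satisfies
\begin{equation}\label{eq:periodic}
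\phi_F(T+B)=\phi_F(T)\qquad\text{for all }T\in M_n(\F),\ B\in\mathfrak b_F.
\end{equation}
Then $\widehat{\phi_F}(N)=\psi(\tr BN)\,\widehat{\phi_F}(N)$ for all
$B\in\mathfrak b_F$. If $\widehat{\phi_F}(N)\ne0$, it follows that $\tr BN=0$ for
all $B\in\mathfrak b_F$. So $N$ is strictly upper triangular in a basis adapted
to $F$, and hence nilpotent. It therefore suffices to write each of our functions
as a constant multiple of a sum $\sum_F\phi_F$ in which every $\phi_F$ satisfies
\eqref{eq:periodic}.

For $Y_j$, let $\phi_F(T)$ be the indicator of the condition that the subspaces
$F_{j_1+\cdots+j_i}$ are all $T$-invariant. For $\sigma_k$, let $\phi_F(T)$ be
the indicator of \eqref{eq:cond2}, and use \eqref{eq:count}. Both satisfy
\eqref{eq:periodic}, because $U+(T+B)U=U+TU$ whenever $BU\subseteq U$.
\end{proof}

\begin{lem}\label{lem:restrict}
A function in $\NN$ that vanishes on $G$ is zero.
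\end{lem}
\begin{proof}
The characters $\chi^\lambda$ are linearly independent and the Kostka matrix is
invertible. So by Proposition~\ref{prop:facts}(ii) the restrictions to $G$ of the
functions $Y_\mu$, $\mu\vdash n$, are linearly independent. These functions lie
in $\NN$ and their number is $\dim\NN$. Thus they form a basis of $\NN$, and
restriction to $G$ is injective on $\NN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The difference of the two sides belongs to $\NN$ by Lemma~\ref{lem:inN}, and we
have shown that it vanishes on $G$. By Lemma~\ref{lem:restrict} it is zero.
\end{proof}

The same argument gives the known fact that, for every $T$, the number $Y_j(T)$
is symmetric in the entries of $j$.

\section{The conjecture of Prasad and Ram}
\label{sec:PR}

In this section $k=3$. By Theorem~\ref{thm:main} and \eqref{eq:ac},
\begin{equation}\label{eq:k3}
\sigma_3(T)=q^{\binom{m+1}2}\sum_{j_1+j_2+j_3=3m}\eps(j)\,q^{c(j)/3}\,Y_j(T).
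\end{equation}
It remains to identify the sum with $S(T)$.

\begin{proof}[Proof of Corollary~\ref{cor:PR}]
For $r=0,1,2$, let $A_r$ be the set of nonnegative triples $j$ with $|j|=3m$ and
$j_2+2j_3\equiv r\pmod3$. If $j\in A_r$, then $j_2\equiv j_3+r$ and
$j_1\equiv j_3+2r$, so
\[
i-j_i\equiv(1+r)\,i-j_3\pmod 3\qquad(i=1,2,3).
\]
This map is a rotation of $\Z/3\Z$ for $r=0$, a reflection for $r=1$, and constant
for $r=2$. Hence $\eps(j)$ equals $1$, $-1$ and $0$ on $A_0$, $A_1$ and $A_2$
respectively.

Put
\[
S_r=\sum_{j\in A_r}
q^{\frac13\left(\binom{j_1}2+\binom{j_2}2+\binom{j_3}2-g(j)\right)}\,Y_j(T),
\]
so that $S(T)=S_0+\omega S_1+\omega^2S_2$. On $A_0\cup A_1$ the exponent is
$c(j)/3$, so the sum in \eqref{eq:k3} is $S_0-S_1$. Exchanging $j_2$ and $j_3$ is
a bijection from $A_2$ to $A_1$ which preserves $g(j)$, $\sum_i\binom{j_i}2$ and
$Y_j(T)$. Thus $S_2=S_1$, and $S(T)=S_0+(\omega+\omega^2)S_1=S_0-S_1$.
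\end{proof}

\section{Interlacings and matrix polynomials}
\label{sec:applications}

\subsection{Formula for $I_{m,k}(q)$}

The following lemma is due to Prasad and Ram \cite{PR2}. We include a proof
because the exact power of $q$ matters here. Write $[r]=1+q+\cdots+q^{r-1}$ and
$[m]!=[1][2]\cdots[m]$.

\begin{lem}\label{lem:diag}
If $T$ is diagonal with distinct eigenvalues $t_1,\dots,t_n$, then
\[
\sigma_k(T)=(q-1)^{(k-1)m}\,q^{(k-1)\binom m2}\,I_{m,k}(q).
\]
\end{lem}
\begin{proof}
Consider an $n\times m$ matrix with rows $u_1,\dots,u_n$. For $0\le s\le n$ let
$M_s$ be the $\F[x]$-module of column vectors $p\in\F[x]^m$ with $u_rp(t_r)=0$
for all $r\le s$. The columns of the matrix are a basis of a splitting subspace
if and only if $M_n$ has no nonzero element of degree less than $k$.

We construct a basis $p_1,\dots,p_m$ of each $M_s$, with degrees
$d_1\le\cdots\le d_m$ and linearly independent leading coefficient vectors. For
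$s=0$ take the standard basis. Suppose that such a basis of $M_{s-1}$ is given.
Since $M_{s-1}$ contains $\prod_{r<s}(x-t_r)\,\F[x]^m$, the vectors $p_i(t_s)$
form a basis of $\F^m$. So $u_s\mapsto(y_1,\dots,y_m)$, where $y_i=u_sp_i(t_s)$,
is a bijection of $\F^m$.

If all $y_i$ vanish, then $M_s=M_{s-1}$. Otherwise let $i$ be least with
$y_i\ne0$. Replace $p_l$ by $p_l-(y_l/y_i)p_i$ for $l>i$, then replace $p_i$ by
$(x-t_s)p_i$, and reorder. The new vectors lie in $M_s$ and generate a submodule
of codimension one in $M_{s-1}$, so they form a basis of $M_s$. Their leading
coefficients are still independent. The only change in the degrees is that $d_i$
is raised by one.

At the end, the least degree of a nonzero element of $M_n$ is $d_1$, and
$d_1+\cdots+d_m\le km$. So we have a basis of a splitting subspace exactly when
all the final degrees equal $k$. In that case every step raises a degree.

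If before a step there are $\alpha$ degrees equal to $d$ and $\beta$ degrees
greater than $d$, then $(q-1)q^\beta[\alpha]$ choices of $u_s$ raise a degree from
$d$ to $d+1$. For each $d\in\{0,\dots,k-1\}$ there are $m$ such steps, and in
them $\beta$ takes the values $0,1,\dots,m-1$. For $d=0$, the number $\alpha$
takes the values $m,\dots,1$. Dividing by
$|\GL_m(\F)|=(q-1)^mq^{\binom m2}[m]!$, we find
\[
\sigma_k(T)=(q-1)^{(k-1)m}\,q^{(k-1)\binom m2}\sum\prod[\alpha],
\]
where the sum is over the possible sequences of values of $d$, and the product is
over the steps with $d\ge1$.

Given such a sequence, build a set partition by inserting $s=1,\dots,n$ in turn.
If $d=0$, then $s$ starts a block. Otherwise $s$ joins one of the $\alpha$ blocks
of current size $d$. If it joins the block whose last element is the $(i+1)$st
largest among these, then there are exactly $i$ interlacings
$b_d<c_d<b_{d+1}<c_{d+1}$ with $b_{d+1}=s$. Every set partition into blocks of
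size $k$ arises exactly once, so $\sum\prod[\alpha]=I_{m,k}(q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TR}]
Let $q\ge n$ be a prime power and take $T$ as in Lemma~\ref{lem:diag}. Its
invariant subspaces are the coordinate subspaces, so
$Y_j(T)=\binom{n}{j_1,\dots,j_k}$. Theorem~\ref{thm:main} and
Lemma~\ref{lem:diag} give the first equality for infinitely many $q$, hence
identically. The second is Lemma~\ref{lem:unfold} applied to
$(x_1+\cdots+x_k)^n=\sum_\lambda f^\lambda s_\lambda(x_1,\dots,x_k)$.
\end{proof}

For example, $I_{2,3}(q)=5+4q+q^2$, and
\begin{align*}
(q-1)^4I_{2,3}(q)&=5-16q+15q^2-5q^4+q^6\\
&=f^{(2,2,2)}-qf^{(3,2,1)}+q^2\big(f^{(3,3)}+f^{(4,1,1)}\big)
-q^4f^{(5,1)}+q^6f^{(6)}.
\end{align*}
For $k=3$ and $T$ as in Lemma~\ref{lem:diag}, Corollary~\ref{cor:PR} gives
$(q-1)^{2m}I_{m,3}(q)=q^{m(3-m)/2}S(T)$. This is the extension of \eqref{eq:TR}
proposed in \cite[Section~2]{BP}, again with the leading power of $q$ corrected.

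\subsection{Matrix polynomials with a given determinant}

We use the theorem of Reiner \cite{Reiner} and Gerstenhaber \cite{Gerstenhaber}:
if $f$ is monic of degree $d$, the number of $d\times d$ matrices over $\F$ with
characteristic polynomial $f$ is $|\GL_d(\F)|\,q^{-d}\eta(f)$.

\begin{proof}[Proof of Corollary~\ref{cor:det}]
Let $D(f)$ be the number to be determined, and let $\Omega_f$ be the set of
operators on $V$ with characteristic polynomial $f$. If $e_1,\dots,e_m$ is an
ordered basis of a splitting subspace for $T$, then the vectors $T^ie_r$ with
$0\le i<k$ and $1\le r\le m$ form a basis of $V$. In this basis $T$ is the block
companion matrix of a unique polynomial $x^kI+x^{k-1}C_{k-1}+\cdots+C_0$, whose
determinant is the characteristic polynomial of $T$. Conversely, any ordered
basis of $V$ and any block companion matrix determine $T$ and $e_1,\dots,e_m$.
Hence
\begin{equation}\label{eq:double}
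|G|\,D(f)=|\GL_m(\F)|\sum_{T\in\Omega_f}\sigma_k(T).
\end{equation}

Fix $j$ and put $b=\sum_{i<l}j_ij_l$. There are
$|G|/(q^b\prod_i|\GL_{j_i}(\F)|)$ chains of subspaces with successive quotients
of dimensions $j_1,\dots,j_k$. An operator preserving a given chain is block
triangular, with $b$ free entries above the diagonal blocks. Applying the theorem
of Reiner and Gerstenhaber to the diagonal blocks, we get
\[
\sum_{T\in\Omega_f}Y_j(T)
=|G|\,q^{-n}\sum_{\substack{f=f_1\cdots f_k\\ \deg f_i=j_i}}
\eta(f_1)\cdots\eta(f_k).
\]
Substituting Theorem~\ref{thm:main} into \eqref{eq:double} completes the proof.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

Theorem~\ref{thm:main} extends to $\dim V>km$ by summing over the $T$-invariant
subspaces of dimension $km$. The left side then counts the $m$-dimensional $W$ for
which $W+TW+\cdots+T^{k-1}W$ is invariant of dimension $km$. On the right side
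one drops the condition $U_k=V$ from the definition of $Y_j(T)$. This gives the
coefficients in the problem of \cite{BCRR} for every rectangular dimension
sequence.

Let $P_\lambda(x;q)$ be the Hall--Littlewood function and $e_r(x)$ the elementary
symmetric function. For splitting subspaces, Ram's theorem \cite{Ram} says that
$\sigma_k(T)$ is the image of $(-1)^{(k-1)m}q^{(k-1)\binom m2}P_{(k^m)}(x;q)$
under the linear map sending $e_{j_1}(x)e_{j_2}(x)\cdots$ to $Y_j(T)$. Since the
functions $Y_\mu$, $\mu\vdash n$, are linearly independent, it makes
Theorem~\ref{thm:main} equivalent to
\[
P_{(k^m)}(x;q)=(-1)^{(k-1)m}\sum_{j_1+\cdots+j_k=km}
\eps(j)\,q^{a(j)}\,e_{j_1}(x)\cdots e_{j_k}(x).
\]
This is the type $A$ affine Jacobi--Trudi formula of \cite{Warnaar} with its
determinants expanded.

Our proof of Corollary~\ref{cor:TR} passes through finite fields, although the
statement involves only set partitions and tableaux.

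\begin{problem}
Prove Corollary~\ref{cor:TR} for $k\ge3$ by a sign-reversing involution.
\end{problem}

The proof of Proposition~\ref{prop:char} needs only a root of the full twist
relative to a parabolic subgroup, and such roots exist in other types.

\begin{problem}
Give analogues of Theorem~\ref{thm:main} for isotropic subspaces of symplectic,
orthogonal and unitary spaces.
\end{problem}

\end{document}
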